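\documentclass{article}
\usepackage{amsmath}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large \textbf{Gravitational Higgs Mechanism: Causality Fixes the Role of Determinantal Invariants}}

\vspace{0.5cm}
{\it (Claude. Autonomous unpublished manuscript)}
\end{center}

\vspace{1cm}

\begin{abstract}
We classify the potentials for the gravitational Higgs mechanism that are causal near flat space. The potential may be any analytic Lorentz invariant function of the spacetime metric, the scalar-induced metric and any number of radial Higgs fields, in any dimension $D\geq4$, with or without the Pauli-Fierz tuning. Only one degenerate value of the radial couplings is left out. The helicity-1 waves respect the light cone on all weak solutions if and only if the two metrics enter through the kinetic invariant $y$ and the determinantal invariant $f$ alone. All waves do so if and only if the potential is affine in $(y,\sqrt f)$. Without radial fields, the model of 't Hooft is therefore the only causal one.
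\end{abstract}
\end{titlepage}

\section{Introduction}

The Higgs mechanism makes a gauge boson massive while keeping every signal inside the light cone. For gravity, 't Hooft \cite{hooft} proposed a version in which scalar fields serve as coordinates. His action is linear in the kinetic invariant $y$ of these scalars, and in unitary gauge it is the theory of Freund, Maheshwari and Schonberg \cite{fms}. Kakushadze \cite{kak} allowed a general potential $V(y)$. Demir and Pak \cite{dp} added the ratio $f$ of the determinants of the induced and spacetime metrics. Pirin\c{c}\c{c}io\u{g}lu \cite{pir} then studied $V(y)-F(f)$ at linear order, and singled out a special $F$ which acts on the metric only as a cosmological term.

At quadratic order all these models have the mass term
\begin{equation}
-\frac{m^2}{4}\left(h_{\mu\nu}h^{\mu\nu}-\xi h^2\right). \label{massterm}
\end{equation}
It carries a scalar ghost unless $\xi=1$ \cite{fp}, and generic interactions bring the ghost back even then \cite{bd}. De Rham, Gabadadze and Tolley (dRGT) \cite{drgt} found potentials that avoid it to all orders \cite{hr}.

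Much of the later work concerns causality. Gruzinov \cite{gruz} found superluminal transverse waves for all dRGT potentials in four dimensions, on a flat metric with the back-reaction of the scalars neglected. Deser and Waldron \cite{dw} and Yu \cite{yu} found further superluminal modes. Camanho, Lucena G\'omez and Rahman \cite{clr} obtained time advances on exact pp-waves for all dRGT parameters. Recently de Rham, Ko\.zuszek, Tolley and Wiseman \cite{dktw} proved, for two of the three dRGT terms, that the helicity-2 modes always stay on the light cone. For other potentials superluminality is regarded as generic \cite{review}, and it has been linked to violations of the null energy condition \cite{dgnr}. Scattering amplitudes give separate obstructions to a ghost-free Higgs mechanism \cite{bhr,birr}. These works treat particular families or give necessary conditions. To our knowledge, none determines which potentials are causal.

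We answer this question for the full nonlinear equations, without assuming $\xi=1$ or any ansatz for the potential. Causality of the helicity-1 waves forces dependence on $y$ and $f$ only. Causality of the remaining waves forces the special determinantal potential sought in \cite{pir}, with its exponent corrected. The main observation is that there are exact solutions on which exchanging two eigenvalues of the induced metric inverts the propagation speeds. A speed that never exceeds one must then equal one.

Our notation is as follows. Spacetime has dimension $D\geq4$ and signature $(-+\cdots+)$. The $D$ scalars $\phi^a$ define
\begin{equation}
g^\phi_{\mu\nu}=\eta_{ab}\partial_\mu\phi^a\partial_\nu\phi^b,\qquad X=g^{-1}g^\phi,\qquad y=\mathrm{tr}\,X,\qquad f=\det X .
\end{equation}
We absorb the scale of the condensate, so that $\langle\phi^a\rangle=x^a$. The eigenvalues of $X$ are $\lambda_\mu^2$, and $\epsilon_\mu=\lambda_\mu-1$. Indices that label eigenvalues are summed only where shown. The elementary symmetric polynomials are denoted by $e_n$.

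Section 2 gives the action and states the theorem. Section 3 sets up the exact backgrounds. Sections 4 and 5 complete the proof in the two cases that arise. Section 6 draws the consequences for determinantal potentials, and Section 7 concludes.

\section{Action for graviton}

We consider
\begin{equation}
S=M_p^{D-2}\int d^Dx\sqrt{-g}\left[R-K_{IJ}(\chi)\,\partial_\mu\chi^I\partial^\mu\chi^J-W(X,\chi)\right]. \label{action}
\end{equation}
The radial fields $\chi^I$ are finite in number and may be absent. Their metric is analytic, with $K_{IJ}(0)=\delta_{IJ}$. The potential $W$ is a real-analytic function of $\chi$ and of the invariants $e_1(X)=y,\dots,e_D(X)=f$ near $X=1$, $\chi=0$. It is thus symmetric in the $\lambda_\mu$. We write $W_\mu$, $W_{\mu\nu}$, $W_I$, etc.\ for its derivatives with respect to $\lambda_\mu$ and $\chi^I$, and set $\tau_\mu=\lambda_\mu W_\mu$.

For diagonal $X$ the Einstein equations read
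\begin{equation}
G^\mu{}_\nu=\tfrac12\,\mathrm{diag}(\tau_\mu-W)+K_{IJ}\left(\partial^\mu\chi^I\partial_\nu\chi^J-\tfrac12\delta^\mu_\nu\,\partial\chi^I\!\cdot\partial\chi^J\right). \label{einstein}
\end{equation}
We assume that $g=\eta$, $\phi^a=x^a$, $\chi=0$ is a solution, so that $\tau_\mu=W$ and $W_I=0$ there. Since $\sqrt{-g}\sqrt f=\det\partial\phi$ is a total derivative, we may subtract a constant multiple of $\sqrt f$ from $W$. Then $W$ and its first derivatives vanish in the vacuum. With $\sigma=\sum_\mu\epsilon_\mu$,
\begin{equation}
W=m^2\sum_\mu\epsilon_\mu^2+\tfrac12(w-2m^2)\sigma^2+\sigma\,q_I\chi^I+O(\chi^2)+\mbox{cubic terms}. \label{quad}
\end{equation}
Putting $\epsilon=-h/2$ gives (\ref{massterm}) with $\xi=1-w/2m^2$. We assume that the graviton is massive, $m^2>0$.

We make one more assumption, and only when $W$ is affine in each $\lambda_\mu$. In that case we require
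\begin{equation}
N\equiv2\,\frac{D-1}{D-2}\,m^4-\frac12\sum_Iq_I^2\neq0. \label{N}
\end{equation}
This is automatic without radial fields. At $N=0$ a radial field loses its kinetic term in the linearized theory through mixing with the graviton.

We shall need the second variation of $W$, whose Euclidean version is standard in elasticity \cite{ogden}. In an orthonormal frame let $\partial_\mu\phi^a=\lambda_\mu\delta^a_\mu+E_{a\mu}$, and define
\begin{equation}
\alpha_{\mu\nu}=\frac{\tau_\mu-\tau_\nu}{\lambda_\mu^2-\lambda_\nu^2},\qquad
\beta_{\mu\nu}=\frac{\lambda_\nu W_\mu-\lambda_\mu W_\nu}{\lambda_\mu^2-\lambda_\nu^2}.
\end{equation}
The numerators are antisymmetric, so these functions are analytic. By (\ref{quad}), $\alpha_{\mu\nu}=m^2$ in the vacuum. The part of $W$ quadratic in $E$ is
\begin{equation}
\tfrac12\sum_{\mu,\nu}W_{\mu\nu}E_{\mu\mu}E_{\nu\nu}+\sum_{\mu<\nu}\left[\tfrac12\eta_{\mu\mu}\eta_{\nu\nu}\alpha_{\mu\nu}(E_{\mu\nu}^2+E_{\nu\mu}^2)+\beta_{\mu\nu}E_{\mu\nu}E_{\nu\mu}\right]. \label{second}
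\end{equation}
Indeed, invariance under reflections of the axes forbids all other products. For one off-diagonal pair, the trace of the $2\times2$ block of $X$ and the determinant of the block of $\partial\phi$ give
\begin{align*}
\lambda_\mu\delta\lambda_\mu+\lambda_\nu\delta\lambda_\nu&=\tfrac12\eta_{\mu\mu}\eta_{\nu\nu}(E_{\mu\nu}^2+E_{\nu\mu}^2),\\
\lambda_\nu\delta\lambda_\mu+\lambda_\mu\delta\lambda_\nu&=-E_{\mu\nu}E_{\nu\mu}.
\end{align*}
Together with $W_\mu=\alpha_{\mu\nu}\lambda_\mu-\beta_{\mu\nu}\lambda_\nu$, this proves (\ref{second}) for distinct eigenvalues. The general case follows by continuity.

In harmonic gauge the principal part of the field equations is block diagonal. It is the wave operator on $g$ and $\chi$. On $\phi$ its symbol is
\begin{equation}
Q_{ab}(k)=\frac{\partial^2W}{\partial(\partial_\mu\phi^a)\,\partial(\partial_\nu\phi^b)}\,k_\mu k_\nu .
\end{equation}
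If $\det Q$ does not vanish identically in $k$, the characteristic speeds along a unit vector $\vec n$ are therefore $\pm1$ and the roots $v$ of $\det Q(-v,\vec n)=0$. The corresponding fronts carry a jump in $\nabla X$, so they are not gauge artifacts. For dRGT potentials $\det Q$ vanishes and constraints intervene. There we use only a sector that decouples exactly and has a nonzero characteristic determinant.

We call a local solution of all the field equations \emph{$\delta$-weak} if, in some orthonormal frame, the components of $X-1$, $\chi$, their first covariant derivatives and the Riemann tensor are smaller than $\delta$ in units of $m$. The model is \emph{causal} if, for some $\delta>0$, every characteristic speed on every $\delta$-weak solution is real and obeys $|v|\leq1$. A non-real speed signals perturbations whose growth rate is unbounded at high frequency.

\medskip
\noindent\textbf{Theorem.} {\it Under the above assumptions the following hold.

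(A) If $W$ is not a function of $y$, $f$ and $\chi$ alone, then for every $\delta>0$ there is a $\delta$-weak solution carrying a helicity-1 wave with real speed $v>1$. If $W$ is such a function, then $\det Q$ contains the factor $(k^2)^{D-2}$ on every background.

(B) The model is causal if and only if
\begin{equation}
W=a(\chi)+b(\chi)\,y+c(\chi)\sqrt f . \label{result}
\end{equation}
All characteristics are then null on every solution with $b\neq0$.}

\section{Static backgrounds}

Let $r$ label the last direction, and let $i=0,\dots,D-2$ label the others, including time. We take
\begin{equation}
ds^2=dr^2+\sum_i\eta_{ii}\frac{(dx^i)^2}{\lambda_i(r)^2},\quad \phi^i=x^i,\quad \phi^{D-1}=\int\lambda_r\,dr,\quad\chi=\chi(r). \label{ansatz}
\end{equation}
A dot denotes $d/dr$, and we set $H_i=-\dot\lambda_i/\lambda_i$ and $\theta=\sum_iH_i$. Then $R^i{}_i=-\dot H_i-\theta H_i$ and $G^r{}_r=\frac12(\theta^2-\sum_iH_i^2)$. The off-diagonal Einstein equations and the $\phi^i$ equations hold identically. The remaining equations are
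\begin{align}
\dot H_i+\theta H_i&=-\frac12\Big[\tau_i+\frac{2W-\sum_\mu\tau_\mu}{D-2}\Big], \label{E}\\
\ddot\chi^I+\Gamma^I_{JL}\dot\chi^J\dot\chi^L+\theta\dot\chi^I&=\tfrac12K^{IJ}W_J, \label{chi}\\
\dot W_r+\theta W_r\equiv W_{rr}\dot\lambda_r+P&=0, \label{P}\\
C\equiv\theta^2-\sum_iH_i^2-|\dot\chi|^2+W-\tau_r&=0. \label{C}
\end{align}
Here $\Gamma$ and the norm refer to $K_{IJ}$, and
\begin{equation}
P=\sum_ip_iH_i+W_{rI}\dot\chi^I,\qquad p_i=W_r-\lambda_iW_{ri}.
\end{equation}
Equations (\ref{E})--(\ref{P}) imply
\begin{align*}
\frac{d}{dr}\Big(\theta^2-\sum H_i^2\Big)&=-2\theta\Big(\theta^2-\sum H_i^2\Big)+\theta(\tau_r-2W)+\sum H_i\tau_i,\\
\frac{d}{dr}(W-\tau_r)&=\theta\tau_r-\sum H_i\tau_i+W_I\dot\chi^I,\\
\frac{d}{dr}|\dot\chi|^2&=-2\theta|\dot\chi|^2+W_I\dot\chi^I .
\end{align*}
Hence $\dot C=-2\theta C$, and (\ref{C}) need only be imposed at $r=0$.

The curvature components are $\dot H_i+H_i^2$ and $H_iH_j$, up to sign. A solution is therefore $\delta$-weak near $r=0$ once $\epsilon_\mu$, $\chi$, $H_i$, $\dot\chi$ and $\dot\lambda_r$ are small enough at $r=0$. Note that the signs $\eta_{ii}$ have dropped out of (\ref{E})--(\ref{C}). The equations do not distinguish time from the other directions $x^i$.

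Next consider perturbations that are independent of $x^2$ and odd under $x^2\to-x^2$, $\phi^2\to-\phi^2$. By symmetry they decouple from all others at linear order. They are obtained by replacing $dx^2\to dx^2+A_\mu dx^\mu$ in the metric, with $\mu\neq2$, and $\phi^2\to x^2+\pi$. The combination $B_\mu=\partial_\mu\pi-A_\mu$ is gauge invariant. The Kaluza-Klein reduction of $R$ and equation (\ref{second}) give the quadratic action
\begin{equation}
-M_p^{D-2}\int\sqrt{-g}\,\Big[\frac{(\partial_\mu A_\nu-\partial_\nu A_\mu)^2}{4\lambda_2^2}+\frac12\sum_{\mu\neq2}\alpha_{2\mu}\,g^{\mu\mu}B_\mu^2\Big].
\end{equation}
In Lorenz gauge the field equations are a system of wave equations with diagonal principal part. The field $A_\mu$ propagates on the light cone, and $\pi$ on the cone of the inverse metric $\alpha_{2\mu}g^{\mu\mu}$. The $\pi$ wave is a helicity-1 mode of the massive graviton. Its speed along the direction $\rho\neq0,2$ is given by
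\begin{equation}
v^2=\frac{\alpha_{2\rho}}{\alpha_{20}} . \label{speed}
\end{equation}
This holds for every potential, whether or not $\det Q$ vanishes.

It remains to solve (\ref{E})--(\ref{C}). The procedure depends on whether $W_{rr}$ vanishes identically. The same dichotomy, and a similar notion of weak solution, appear in the study of massless spin-2 potentials by Matsui \cite{matsui}.

\section{Unconstrained case}

Suppose $W_{rr}\not\equiv0$. Let $\Omega$ be the set of $(\lambda,\chi)$ within a small distance $\delta'$ of the vacuum at which the $\lambda_\mu$ are distinct, all $W_{\mu\mu}$ are nonzero, and $W>\tau_r$.

The set $\Omega$ is open and invariant under $\lambda_0\leftrightarrow\lambda_1$. It is also nonempty. The linear part of $W-\tau_r$ is $-w\epsilon_r-(w-2m^2)\sum_i\epsilon_i-q_I\chi^I$, which is not identically zero because $m^2\neq0$. The other conditions remove only zero sets of nonzero analytic functions.

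\emph{For small $\delta'$, every point of $\Omega$ occurs on a $\delta$-weak solution.} To see this, take $\dot\chi=0$ at $r=0$. If $w\neq0$, choose the $H_i$ in the hyperplane $\theta=0$. If $w=0$, choose them in the hyperplane $\sum p_iH_i=0$, which is close to the previous one because $p_i=2m^2$ in the vacuum. On either hyperplane $\theta^2-\sum H_i^2$ is negative definite, so (\ref{C}) has a solution with $H_i=O(\sqrt{\delta'})$. Since $W_{rr}\neq0$, equations (\ref{E})--(\ref{P}) form a regular system of ordinary differential equations and have a local solution with these data. Finally, the initial value of $\dot\lambda_r=-P/W_{rr}$ is $O(\sqrt{\delta'})$ if $w\neq0$, and zero if $w=0$.

Now assume that no $\delta$-weak solution has a superluminal helicity-1 wave. By (\ref{speed}), $0<\alpha_{21}/\alpha_{20}\leq1$ on $\Omega$. The exchange $\lambda_0\leftrightarrow\lambda_1$ preserves $\Omega$ and inverts this ratio. Hence $\alpha_{21}=\alpha_{20}$ on $\Omega$, and by analyticity everywhere. By permutation symmetry all $\alpha_{\mu\nu}$ equal one function $\alpha$.

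It follows that $\varpi=\tau_\mu-\alpha\lambda_\mu^2$ is independent of $\mu$. With $\ell=\ln\sqrt f=\sum_\mu\ln\lambda_\mu$, we have at fixed $\chi$
\begin{equation}
dW=\sum_\mu\Big(\alpha\lambda_\mu+\frac{\varpi}{\lambda_\mu}\Big)d\lambda_\mu=\frac\alpha2\,dy+\varpi\,d\ell .
\end{equation}
The invariants $e_n(X)$ are local coordinates where the eigenvalues are distinct. Thus $\partial W/\partial e_n=0$ for $1<n<D$ on an open set, and hence identically. We conclude that
\begin{equation}
W=\mathcal W(y,\ell,\chi). \label{yf}
\end{equation}
This proves the first statement of (A) in the present case.

For any potential of the form (\ref{yf}), and on any background, direct differentiation gives
\begin{equation}
Q_{ab}=2\mathcal W_y\,k^2\eta_{ab}+u_1Y_aY_b+u_2(Y_aZ_b+Z_aY_b)+u_3Z_aZ_b , \label{Qyf}
\end{equation}
where $Y_a=k^\mu\partial_\mu\phi_a$, $Z_a=k_\mu[(\partial\phi)^{-1}]^\mu{}_a$, and
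\begin{equation}
u_1=4\mathcal W_{yy},\qquad u_2=2\mathcal W_{y\ell},\qquad u_3=\mathcal W_{\ell\ell}-\mathcal W_\ell .
\end{equation}
The last three terms of (\ref{Qyf}) form a matrix of rank at most two. Hence $(k^2)^{D-2}$ divides $\det Q$, which is the second statement of (A). For the potential (\ref{result}) all $u_n$ vanish and $Q_{ab}=2b\,k^2\eta_{ab}$. This proves the sufficiency in (B).

To prove necessity, assume that the model is causal, so that (\ref{yf}) holds with $\alpha=2\mathcal W_y$. At a point of $\Omega$ take $k=(-v,1,0,\dots,0)$. By (\ref{second}), $Q$ splits into the diagonal entries $\alpha(1-v^2)$ and a $2\times2$ block with determinant
\begin{equation}
\Delta(v^2)=(W_{00}v^2-\alpha)(W_{11}-\alpha v^2)-(W_{01}+\beta_{01})^2v^2 . \label{Delta}
\end{equation}
This is a quadratic in $v^2$ whose roots have the product $W_{11}/W_{00}\neq0$. Causality places both roots in $(0,1]$. The exchange $\lambda_0\leftrightarrow\lambda_1$ inverts the product, so the product equals one, and both roots equal one. Therefore
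\begin{equation}
W_{00}=W_{11},\qquad (W_{00}-\alpha)^2=(W_{01}+\beta_{01})^2 . \label{long}
\end{equation}
These relations hold on $\Omega$, hence identically, and by symmetry for every pair of indices. From (\ref{yf}) one computes
\begin{align}
W_{\mu\mu}-\alpha&=u_1\lambda_\mu^2+2u_2+u_3\lambda_\mu^{-2},\\
W_{01}+\beta_{01}&=u_1\lambda_0\lambda_1+u_2\Big(\frac{\lambda_0}{\lambda_1}+\frac{\lambda_1}{\lambda_0}\Big)+\frac{u_3}{\lambda_0\lambda_1}.
\end{align}
The first relation in (\ref{long}) says that $u_1x+u_3/x$ takes the same value at the three distinct points $x=\lambda_0^2,\lambda_1^2,\lambda_2^2$. This forces $u_1=u_3=0$. The second relation then becomes $u_2^2(\lambda_0/\lambda_1-\lambda_1/\lambda_0)^2=0$, so $u_2=0$. By analyticity,
\begin{equation}
\mathcal W_{yy}=\mathcal W_{y\ell}=0,\qquad\mathcal W_{\ell\ell}=\mathcal W_\ell
\end{equation}
everywhere. The general solution is $\mathcal W=a+by+ce^\ell$, which is (\ref{result}).

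\section{Constrained case}

Suppose now that $W_{rr}\equiv0$. Then $W$ is symmetric and affine in each $\lambda_\mu$. It is a dRGT potential with $\chi$-dependent coefficients, and
\begin{equation}
W|_{\chi=0}=-2m^2\left[e_2(\epsilon)+\kappa_3e_3(\epsilon)+\kappa_4e_4(\epsilon)+\cdots\right]. \label{drgt}
\end{equation}
We show that such a model always has weak solutions with a superluminal helicity-1 wave. This will complete the proof of (A) and (B). For $D=4$ without radial fields, and with the Einstein equations not imposed, the corresponding statement is due to Gruzinov \cite{gruz}. Here the Einstein equations matter, because they constrain the eigenvalues.

Equation (\ref{P}) is now the constraint $P=0$. Neither $P$ nor $C$ contains $\lambda_r$. Let $T$ denote $\dot P$ with $\dot H_i$ and $\ddot\chi^I$ eliminated by (\ref{E}) and (\ref{chi}). It is an analytic function of $\lambda_\mu,\chi,H_i,\dot\chi$.

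We expand these quantities at $\chi=\dot\chi=0$, writing $s=\sum_i\epsilon_i=\sigma-\epsilon_r$. Up to $O(\epsilon^2)$,
\begin{equation*}
\tau_\mu=-2m^2(\sigma-\epsilon_\mu),\quad p_i=2m^2\left[1-(1-\kappa_3)(s-\epsilon_i)\right],\quad\ddot\chi^I=\tfrac12q_I\sigma .
\end{equation*}
Summing (\ref{E}) over $i$ gives $\dot\theta+\theta^2=-m^2[s+\frac{D-1}{D-2}\sigma]$ to the same accuracy. Hence
\begin{align}
C&=2m^2s-\sum H_i^2+O(\epsilon^2,\theta^2),\nonumber\\
P&=2m^2\theta+O(\epsilon H),\label{CPT}\\
T&=-2m^4s-N\sigma-2m^2(1-\kappa_3)\sum H_i^2+O(\epsilon^2,\epsilon H^2,\theta H),\nonumber
\end{align}
with $N$ as in (\ref{N}).

Since $\partial T/\partial\lambda_r=-N\neq0$ in the vacuum, $T=0$ determines $\lambda_r$ as an analytic function of the other variables. Equations (\ref{E}) and (\ref{chi}) then form a regular system, along which $P$ is constant. Initial data with $P=C=0$ therefore give exact solutions. Small data give $\delta$-weak ones, because the vacuum is a fixed point of this system and so $\dot\lambda_r$ is small too.

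Take $\chi=\dot\chi=0$ at $r=0$, and let $\hat\epsilon_i$ and $\hat H_i$ be the traceless parts of $\epsilon_i$ and $H_i$. By (\ref{CPT}) and the implicit function theorem, these parts can be chosen freely near zero. The equations $C=P=T=0$ then fix $s$, $\theta$ and $\epsilon_r$, all of which are of second order in $(\hat\epsilon,\hat H)$. In particular, if $\hat H=O(t)$ and $\hat\epsilon=O(t^2)$ for a small parameter $t$, then
\begin{equation}
\sigma=-\frac{m^2(3-2\kappa_3)}{N}\sum_i\hat H_i^2+O(t^4). \label{sigma}
\end{equation}

To evaluate (\ref{speed}), write $W=w_0+w_1e_1+w_2e_2+w_3e_3$, where the $e_n$ are now polynomials in the three variables $\lambda_0,\lambda_2,\lambda_\rho$. Then
\begin{equation*}
\alpha_{2\rho}=\frac{w_1+w_2\lambda_0}{\lambda_2+\lambda_\rho},\qquad\alpha_{20}=\frac{w_1+w_2\lambda_\rho}{\lambda_2+\lambda_0},
\end{equation*}
and so
\begin{equation}
v^2-1=\frac{(\lambda_0-\lambda_\rho)\left[w_1+w_2(\lambda_0+\lambda_2+\lambda_\rho)\right]}{\alpha_{20}(\lambda_2+\lambda_0)(\lambda_2+\lambda_\rho)} .
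\end{equation}
Let $\zeta=\sigma-\epsilon_0-\epsilon_2-\epsilon_\rho$. Up to $O(\epsilon^2)$, equation (\ref{drgt}) gives
\begin{align*}
w_1&=-2m^2\left[\kappa_3-2+(1-2\kappa_3+\kappa_4)\zeta\right],\\
w_2&=-2m^2\left[1-\kappa_3+(\kappa_3-\kappa_4)\zeta\right].
\end{align*}
Up to a factor $1+O(\epsilon)$ we thus obtain
\begin{equation}
\begin{split}
v^2-1=\frac{\epsilon_\rho-\epsilon_0}{2}\Big[&1-2\kappa_3+(1+\kappa_3-2\kappa_4)\sigma\\
&+2(\kappa_4-\kappa_3)(\epsilon_0+\epsilon_2+\epsilon_\rho)+O(\epsilon^2)\Big].
\end{split}
\end{equation}
There are three possibilities.

\begin{enumerate}
\item If $\kappa_3\neq\frac12$, take $\rho=1$, $\hat H=0$ and $\hat\epsilon=O(t)$. Then
\[v^2-1=(\tfrac12-\kappa_3)(\hat\epsilon_1-\hat\epsilon_0)+O(t^2).\]

\item If $\kappa_3=\frac12$ and $\kappa_4\neq\frac12$, take the same data and $\rho=r$. Since $\epsilon_r$ and $\sigma$ are $O(t^2)$,
\[v^2-1=(\tfrac12-\kappa_4)\,\hat\epsilon_0(\hat\epsilon_0+\hat\epsilon_2)+O(t^3).\]

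\item If $\kappa_3=\kappa_4=\frac12$, take $\rho=1$, $\hat H=O(t)$ and $\hat\epsilon=O(t^2)$. By (\ref{sigma}),
\[v^2-1=\frac{m^2}{2N}(\hat\epsilon_0-\hat\epsilon_1)\sum_i\hat H_i^2+O(t^6).\]
\end{enumerate}
The only restriction on the $\hat\epsilon_i$ and on the $\hat H_i$ is that each set sums to zero, and each has at least three members. In every case the leading term can therefore be made positive, and $v>1$ for all small $t$. The theorem is proved.

\section{Determinantal potential}

We first apply the theorem to the models of \cite{kak,dp,pir} with $W=V(y)-F(f)$. By (\ref{einstein}), $F$ contributes $\frac12(F-2fF')g_{\mu\nu}$ to the Einstein tensor. This is a cosmological term precisely when
\begin{equation}
F=c_0+c_1\sqrt f . \label{F}
\end{equation}
The power $f^{-1/2}$ in \cite{pir} comes from using $F+2fF'$ instead. The minus sign is required because $\det g$ stands in the denominator of $f$.

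Part (B) shows that (\ref{F}) is not just a convenient choice. The model is causal if and only if $V$ is affine and $F$ has this form. For example, with affine $V$ and arbitrary $F$, the roots of (\ref{Delta}) are $v^2=1$ and
\begin{equation}
v^2=\frac{m^2+u_3\lambda_1^{-2}}{m^2+u_3\lambda_0^{-2}},\qquad u_3=-2fF'-4f^2F'' .
\end{equation}
Unless $u_3$ vanishes, one of the two orderings of $\lambda_0$ and $\lambda_1$ makes the second speed superluminal or imaginary.

Without radial fields, the vacuum condition reduces (\ref{result}) to
\begin{equation}
W=\frac{m^2}{2}\,(y-D+2) \label{thooft}
\end{equation}
up to a total derivative. This is the model of \cite{fms,hooft}. It has $w=m^2$, that is $\xi=\frac12$. With radial fields, the $\phi^a$ still have the nondegenerate and indefinite kinetic term $b\,\eta_{ab}\,\partial\phi^a\!\cdot\partial\phi^b$. Every causal model therefore contains a ghost.

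Radial fields do give the determinant a dynamical role, since $c(\chi)\sqrt{-g}\sqrt f$ is no longer a total derivative. Suppose that they are heavy, with $W_{IJ}$ invertible. At leading order they are eliminated by dropping their kinetic terms and solving $W_I=0$. For a causal model the resulting potential depends only on $z=(y,\sqrt f)$.

Conversely, every analytic potential $U(z)$ with a massive flat vacuum arises in this way. Take two pairs of radial fields, $\chi$ and $\tilde\chi$, with the potential
\begin{equation}
W=U(\chi)+\tilde\chi\cdot(z-\chi).
\end{equation}
After shifting the radial fields by their vacuum values, this has the causal form (\ref{result}). Its radial Hessian is invertible, and its stationary value is $U(z)$. If the Hessian of $U$ is negative definite, one pair suffices. The potential $W=U(\chi)+\nabla U(\chi)\cdot(z-\chi)$ is stationary at $\chi=z$, where its radial Hessian $-\nabla^2U$ is positive.

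Hence \emph{a potential is the low-energy limit of a causal model (\ref{action}) if and only if it depends on $y$ and $f$ alone}. This class includes Pauli-Fierz tuned potentials, whose ghost reappears in the completion. It includes no dRGT potential, because for (\ref{yf}) the speed (\ref{speed}) is always one, in contrast with Section 5.

\section{Conclusion}

We have classified the causal potentials for the gravitational Higgs mechanism (\ref{action}), in all dimensions $D\geq4$ and to all orders in the fields. The results can be summarized as follows.

a) The kinetic and determinantal invariants are the only ones compatible with causal helicity-1 waves. The potentials built from them are exactly those that admit a causal completion by radial Higgs fields.

b) Full causality holds exactly for (\ref{result}). For every other potential there are exact solutions, arbitrarily close to flat space, with a superluminal or non-real characteristic speed. Every causal model has a ghost.

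c) Without radial fields the causal model (\ref{thooft}) is unique. Its massless phase, with constant $\phi^a$, has the cosmological constant $\Lambda=-(D-2)m^2/4$. The vanishing value proposed in \cite{pir} is thus not attained in the causal theory.

These statements concern the classical characteristics of local solutions. They do not assert the existence of closed timelike curves. They also do not cover non-analytic potentials, more general derivative couplings, or the degenerate value $N=0$.

\end{document}
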